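\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of global Schauder estimates\\ for degenerate Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Mathematics Subject Classification (2020):} 35K65, 35J70, 35B65, 35H10.

\medskip
\noindent{\bf Key words:} Schauder estimates, Kolmogorov operators, Kalman condition, finite differences.

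\medskip
\noindent{\bf Abstract:} We give a short, self-contained proof of Priola's global elliptic and parabolic Schauder estimates for hypoelliptic Ornstein--Uhlenbeck operators perturbed by an unbounded drift. The estimates follow from one inequality for third differences of the solution. The only smoothing property used is that of a non-degenerate Gaussian density at time one. The drift need only be Lipschitz continuous. With small changes the argument covers H\"older continuous drift and diffusion coefficients, without assuming that the diffusion matrix has a limit at infinity.

\section{Introduction}

This paper concerns the Kolmogorov operator
\begin{equation}\label{op}
\cA u(x)=\tfrac12\Tr\big(QD^2u(x)\big)+\lan Ax+F(x),Du(x)\ran,\qquad x\in\R^n,
\end{equation}
in which the matrix $Q$ may be singular and the vector field $F$ may be unbounded. Priola \cite{P} proved optimal H\"older regularity for the elliptic equation
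\begin{equation}\label{ell}
\lambda u-\cA u=f\quad\text{in }\R^n,\qquad\lambda>0,
\end{equation}
and for the Cauchy problem
\begin{equation}\label{par}
\partial_tv=\cA v+H\quad\text{in }(0,T]\times\R^n,\qquad v(0,\cdot)=g.
\end{equation}
Our purpose is to give a simple proof of his results, under the following assumptions.

\begin{hypothesis}\label{hy}
Let $1\le p\le n$ and $V_0=\mathrm{Span}\{e_1,\dots,e_p\}$.
\begin{itemize}
\item[(i)] $Q=\left(\begin{smallmatrix}Q_0&0\\0&0\end{smallmatrix}\right)$, where $Q_0$ is a symmetric $p\times p$ matrix with eigenvalues in $[\nu_1,\nu_2]$, $\nu_1>0$.
\item[(ii)] $F:\R^n\to V_0$ is Lipschitz continuous with constant $L$.
\item[(iii)] The $n\times n$ matrix $A$ satisfies the Kalman condition $V_0+AV_0+\dots+A^kV_0=\R^n$ for some $k\ge0$, which we take minimal.
\end{itemize}
\end{hypothesis}

\noindent These are the assumptions of \cite{P}, except that we ask for no second or third derivatives of $F$.

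The Kalman condition determines a metric $d$ and H\"older spaces $\cC^\alpha_d(\R^n)$, recalled in Section 2. For instance, if $\cA=\frac12\partial_{x_1}^2+F_1(x)\partial_{x_1}+x_1\partial_{x_2}$ on $\R^2$, then $d(x,y)=|x_1-y_1|+|x_2-y_2|^{1/3}$, and a function in $\cC^\alpha_d(\R^2)$ has regularity $\alpha$ in $x_1$ and $\alpha/3$ in $x_2$. For $\theta\in(0,1)$ we show in Theorems \ref{thE} and \ref{thP} that \eqref{ell} and \eqref{par} are uniquely solvable in the sense of distributions, and that
\[
\|u\|_{2+\theta,d}\le C_\lambda\|f\|_{\theta,d},\qquad
\sup_{t\le T}\|v(t,\cdot)\|_{2+\theta,d}\le C_T\Big(\|g\|_{2+\theta,d}+\sup_{t\le T}\|H(t,\cdot)\|_{\theta,d}\Big).
\]
These theorems contain \cite[Theorems 4.2 and 4.3]{P} (we use the numbering of the arXiv version).

We recall the earlier proofs. The case $F=0$ is due to Lunardi \cite{Lu}, who combined sharp bounds on the derivatives of the semigroup as $t\to0^+$ with interpolation theory. Lorenzi \cite{Lo} and Saintier \cite{Sa} treated related operators with $k\le1$ by Bernstein's method. In \cite{P} the semigroup bounds are obtained for $F\ne0$ from the Girsanov theorem and from derivative formulae proved by Malliavin calculus in \cite{P0}. Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM} later solved the parabolic problem for chains of blocks of equal dimension, with the much more general feature that every component of the drift may be nonlinear. They mollify the equation, expand the solution around a Gaussian process frozen along the flow of the drift, estimate the derivatives of this expansion, and absorb the error terms. See \cite{BB} for an approach through the fundamental solution, and \cite{HWZ,M} for non-local operators. For kinetic equations there are also proofs based on interior estimates for a model operator. Imbert and Mouhot \cite{IM} adapt Safonov's method (see \cite{Kr}), while Dong and Yastrzhembskiy \cite{DY} and Loher \cite{Lh} adapt Campanato's.

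Our argument runs as follows. Let $M$ be the $\cC^{2+\theta}_d$ norm of a smooth solution $v$. To estimate a third difference of $v(t,\cdot)$ with step of $d$-length $\eps r$, we write Duhamel's formula on $[t-r^2,t]$ only, in coordinates that move with the drift. At time $t-r^2$ the solution is a quadratic polynomial up to an error $Mr^{2+\theta}$. The polynomial stays quadratic, so the third difference does not see it. The error is smoothed by a Gaussian and contributes $\eps^3Mr^{2+\theta}$, a small multiple of $M(\eps r)^{2+\theta}$, which can be absorbed. The source term and $F$ are estimated by their oscillation alone.

Thus the Duhamel integral is never differentiated, and no singular time integral appears. One inequality, \eqref{key} below, deals with all directions, with $g$ and with $H$. We need no small-time derivative bounds, interior estimates, cut-off functions or continuity method. In particular, the derivative bounds of \cite[Theorem 3.3]{P}, which have their own interest, are neither used nor reproved. Apart from basic It\^o calculus, Sections 2--4 quote only the classical description of Euclidean H\"older norms by finite differences.

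The ingredients have clear antecedents; what we contribute is the way they are combined. The closest earlier proofs are those of \cite{CHM} and \cite{IM,DY}. Following the flow of an unbounded drift is an idea of Krylov and Priola \cite{KP}, carried over to degenerate operators in \cite{CHM}. Comparing two scales modulo polynomials and then absorbing is the principle of Safonov's and Campanato's methods, and \cite{DY} also subtracts from the source its value along a characteristic. The dilations and the limiting matrix in Lemma \ref{gauss} come from Lanconelli and Polidoro \cite{LP}. Third differences already occur in \cite{P}, and our uniqueness proof is the commutator argument used there.

Section 2 fixes the notation and Section 3 contains the a priori estimate. The two main theorems are deduced in Section 4. Section 5 extends them to variable coefficients.

Throughout, $\theta\in(0,1)$ is fixed and $\gamma=2+\theta$. The letter $C$ stands for constants that depend only on $n,p,A,\nu_1,\nu_2,L$ and $\theta$.

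\section{Preliminaries and notation}

Put $V_h=V_0+AV_0+\dots+A^hV_0$, so that $V_{h+1}=V_h+AV_h$. Let $E_0$ be the orthogonal projection onto $V_0$ and, for $1\le h\le k$, let $E_h$ be the orthogonal projection onto $V_h\cap V_{h-1}^\perp$. The metric and the corresponding dilations are
\[
d(x,y)=\sum_{h=0}^k|E_h(x-y)|^{\frac1{2h+1}},\qquad \delta_r=\sum_{h=0}^kr^{2h+1}E_h,\quad r>0 .
\]
We have $\delta_r\delta_s=\delta_{rs}$, $\delta_rQ\delta_r=r^2Q$, and $|\delta_rz|\le r|z|$ if $r\le1$.

We write $\|\cdot\|_0$ for the supremum norm over all variables, $C_b(\R^n)$ for the bounded uniformly continuous functions, and $C^\alpha_b$ for the usual H\"older spaces. For $\alpha\in\{\theta,\gamma\}$, the space $\cC^\alpha_d(\R^n)$ of \cite{Lu,P} consists of the $f\in C_b(\R^n)$ with
\[
\|f\|_{\alpha,d}=\sum_{h=0}^k\ \sup_{x\in\R^n}\|f(x+\cdot)\|_{C_b^{\alpha/(2h+1)}(E_h(\R^n))}<\infty .
\]
The space $\cC^\alpha_{T,d}$ consists of the continuous functions $v$ on $[0,T]\times\R^n$ with
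\[
\|v\|_{\alpha,T,d}=\sup_{t\in[0,T]}\|v(t,\cdot)\|_{\alpha,d}<\infty .
\]
Let $D_0$ and $D_0^2$ be the gradient and the Hessian in the directions of $V_0$, completed by zeros. If $v\in\cC^\gamma_{T,d}$, then $D_0v$ and $D_0^2v$ are continuous on $[0,T]\times\R^n$, because they are uniform limits of difference quotients of $v$.

Fix a smooth probability density $\rho$ supported in the unit ball, and set $\rho_m(x)=m^n\rho(mx)$. Convolution with $\rho_m$, always taken in $x$, does not increase the above norms. Bounds on these norms pass to uniform limits.

The third difference of $f$ is
\[
\triangle^3_yf(x)=f(x+3y)-3f(x+2y)+3f(x+y)-f(x).
\]
It vanishes when $f$ is a polynomial of degree at most two. We use the following classical inequality (see \cite[Section 2.7.2]{T}): if $\alpha\in(0,3)$ is not an integer and $f\in C^\alpha_b(\R^l)$, then
\begin{equation}\label{zyg}
\|f\|_{C^\alpha_b(\R^l)}\le c(\alpha,l)\Big(\|f\|_0+\sup_{x\in\R^l,\ 0<|y|\le1}|y|^{-\alpha}|\triangle^3_yf(x)|\Big).
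\end{equation}
The next lemma restates the definitions and \eqref{zyg} in terms of $\delta_r$.

\begin{lemma}\label{hol}
Let $x,z\in\R^n$ and $r\in(0,1]$. If $f\in\cC^\theta_d(\R^n)$, then
\begin{equation}\label{h0}
|f(x+\delta_rz)-f(x)|\le Cr^\theta(1+|z|)\,\|f\|_{\theta,d}.
\end{equation}
If $f\in\cC^\gamma_d(\R^n)$ and $\Pi(z)=f(x)+r\lan D_0f(x),z\ran+\frac{r^2}2\lan D_0^2f(x)z,z\ran$, then
\begin{equation}\label{h2}
|f(x+\delta_rz)-\Pi(z)|\le Cr^\gamma(1+|z|)^3\,\|f\|_{\gamma,d},
\end{equation}
and, for every $a\in(0,1]$,
\begin{equation}\label{h3}
\|f\|_{\gamma,d}\le C\Big(a^{-\gamma}\|f\|_0+\sup_{0<r\le a,\ |z|\le1}r^{-\gamma}\|\triangle^3_{\delta_rz}f\|_0\Big).
\end{equation}
\end{lemma}

\begin{proof}
Go from $x$ to $x+\delta_rz$ by adding the vectors $r^{2h+1}E_hz$, $h=0,\dots,k$, one at a time. If $\alpha/(2h+1)<1$, step $h$ changes $f$ by at most $r^\alpha|z|^{\alpha/(2h+1)}\|f\|_{\alpha,d}$. The only other case is $\alpha=\gamma$, $h=0$, where Taylor's formula gives $|f(x+rE_0z)-\Pi(z)|\le Cr^\gamma|z|^\gamma\|f\|_{\gamma,d}$. This proves \eqref{h0} and \eqref{h2}.

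For \eqref{h3}, apply \eqref{zyg} to $f(x+\cdot)$ on $E_h(\R^n)$ with $\alpha=\gamma/(2h+1)$. A vector $y\in E_h(\R^n)$ with $0<|y|\le1$ equals $\delta_rz$ with $|z|=1$ and $r^\gamma=|y|^\alpha$. When $r>a$, use $|\triangle_y^3f|\le8\|f\|_0$.
\end{proof}

\begin{remark}\label{int}
By \eqref{h2}, $|\Pi|\le\|f\|_0+Cr^\gamma\|f\|_{\gamma,d}$ on the unit ball. The coefficients of $\Pi$ obey the same bound up to a constant, so
\begin{equation}\label{h4}
\|D_0f\|_0+\|D_0^2f\|_0\le C\big(r^\theta\|f\|_{\gamma,d}+r^{-2}\|f\|_0\big),\qquad 0<r\le1 .
\end{equation}
Applying this to $f(\cdot+y)-f$, with $y\in E_h(\R^n)$, $h\ge1$ and $|y|=r^{2h+1}$, we find $\|\partial^2_{x_ix_j}f\|_{\theta,d}\le C\|f\|_{\gamma,d}$ for $i,j\le p$ (compare \cite[Lemma 2.1]{Lu}). Hence the Schauder estimates also control these norms.
\end{remark}

\section{An a priori estimate for regular solutions}

We call $v:[0,T]\times\R^n\to\R$ \emph{regular} if $v$ and all its $x$-derivatives are bounded and continuous, and $\partial_tv$ exists and is continuous. The following estimate is the heart of the paper.

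\begin{theorem}\label{apr}
Assume Hypothesis \ref{hy}. If $v$ is a regular solution of \eqref{par} with $H\in\cC^\theta_{T,d}$, then
\begin{equation}\label{ap}
\|v\|_{\gamma,T,d}\le C\big(\|g\|_{\gamma,d}+\|H\|_{\theta,T,d}+\|v\|_0\big).
\end{equation}
\end{theorem}

The proof requires one lemma. Let $W$ be a standard Wiener process in $\R^n$. For $r\in(0,1]$ we introduce the rescaled matrix $A_r=r^2\delta_r^{-1}A\delta_r$, together with its Ornstein--Uhlenbeck process and transition operators,
\begin{equation}\label{ou}
Z^z_s=e^{sA_r}z+\int_0^se^{(s-\tau)A_r}Q^{1/2}\,dW_\tau,\qquad R_s\varphi(z)=\E\,\varphi(Z_s^z).
\end{equation}
Since $Z^z_s$ is affine in $z$, the operators $R_s$ preserve the polynomials of degree at most two.

\begin{lemma}\label{gauss}
Let $\varphi$ be continuous with $|\varphi(z)|\le(1+|z|)^3$ on $\R^n$. For all $r\in(0,1]$, $s\in[0,1]$ and $|\zeta|\le1$,
\[
\text{\rm(a)}\quad|\triangle^3_\zeta R_s\varphi(0)|\le C,\qquad\qquad
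\text{\rm(b)}\quad|\triangle^3_\zeta R_1\varphi(0)|\le C|\zeta|^3 .
\]
\end{lemma}

\begin{proof}
Since $AV_j\subset V_{j+1}$, we have $E_iAE_j=0$ for $i>j+1$. Hence
\[
A_r=\sum_{i\le j+1}r^{2(j+1-i)}E_iAE_j
\]
is a polynomial in $r$, which we consider on the closed interval $[0,1]$. In particular $A_r$ is bounded, so $\E(1+|Z^z_s|)^3\le C$ for $|z|\le3$ and $s\le 1$. This gives (a).

The matrix $A_r-A$ contains only blocks with $i\le j$, so it maps each $V_h$ into itself. Therefore $V_h+A_rV_h=V_{h+1}$, and by induction $V_0+A_rV_0+\dots+A_r^kV_0=\R^n$ for all $r\in[0,1]$. It follows that
\[
\Gamma_r=\int_0^1e^{sA_r}E_0\,e^{sA_r^*}\,ds
\]
is positive definite. Indeed, if $\lan\Gamma_r\xi,\xi\ran=0$, then $E_0e^{sA_r^*}\xi=0$ on $[0,1]$; differentiating at $s=0$ shows that $\xi$ is orthogonal to every $A_r^jV_0$, so $\xi=0$. By continuity and compactness, $C^{-1}I\le\Gamma_r\le CI$ for all $r\in[0,1]$.

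The covariance of the centred Gaussian vector $Z_1^0$ lies between $\nu_1\Gamma_r$ and $\nu_2\Gamma_r$. Its density $\mu$ therefore satisfies $|D^3\mu(y)|\le Ce^{-|y|^2/C}$. Differentiating $R_1\varphi(z)=\int\varphi(y)\mu(y-e^{A_r}z)\,dy$, we get $|D^3R_1\varphi(z)|\le C$ for $|z|\le3$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{apr}]
Put $M=\|v\|_{\gamma,T,d}$, which is finite because $v$ is regular, and $N=\|g\|_{\gamma,d}+\|H\|_{\theta,T,d}$. Fix $t\in[0,T]$, $x\in\R^n$ and $r\in(0,1]$.

\smallskip
\noindent\emph{Step 1: rescaling along the flow.} Let $Y$ solve $\dot Y=AY+F(Y)$, $Y_0=x$. Let $\sigma=\min(1,t/r^2)$ and set
\[
w(s,z)=v(t-r^2s,\,y),\qquad\text{where } y=Y_{r^2s}+\delta_rz,\quad s\in[0,\sigma],\ z\in\R^n .
\]
With $H$ and the derivatives of $v$ evaluated at $(t-r^2s,y)$, the chain rule gives
\begin{gather*}
\partial_sw=r^2\big(-\partial_tv+\lan AY_{r^2s}+F(Y_{r^2s}),Dv\ran\big),\\
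\Tr(QD_z^2w)=r^2\Tr(QD^2v),\qquad\lan A_rz,D_zw\ran=r^2\lan A\delta_rz,Dv\ran .
\end{gather*}
Since $F$ takes values in $V_0$, equation \eqref{par} becomes
\begin{equation}\label{w}
\partial_sw+\tfrac12\Tr(QD^2_zw)+\lan A_rz,D_zw\ran=-G,\qquad
G=r^2\big(H+\lan F(y)-F(Y_{r^2s}),D_0v\ran\big).
\end{equation}
By \eqref{h0} for $H$, and because $|F(y)-F(Y_{r^2s})|\le Lr|z|$,
\begin{equation}\label{G}
|G(s,z)-G(s,0)|\le Cr^\gamma\big(N+r^{1-\theta}M\big)(1+|z|).
\end{equation}

\noindent\emph{Step 2: third differences.} As $D_zw$ is bounded, It\^o's formula for $w(s,Z^z_s)$ yields
\begin{equation}\label{duh}
v(t,x+\delta_rz)=w(0,z)=R_\sigma[w(\sigma,\cdot)](z)+\int_0^\sigma R_s[G(s,\cdot)](z)\,ds .
\end{equation}
We apply $\triangle^3_\zeta$ at $z=0$, where $|\zeta|\le1$. The result does not change if we subtract polynomials of degree at most two from $w(\sigma,\cdot)$ and $G(s,\cdot)$.

From $G(s,\cdot)$ we subtract the constant $G(s,0)$. By \eqref{G} and Lemma \ref{gauss}(a), the integral contributes at most $Cr^\gamma(N+r^{1-\theta}M)$.

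From $w(\sigma,\cdot)$ we subtract the polynomial $\Pi$ of \eqref{h2}, formed for $v(t-r^2\sigma,\cdot)$ at the point $Y_{r^2\sigma}$. The remainder is at most $Cr^\gamma(1+|z|)^3\|v(t-r^2\sigma,\cdot)\|_{\gamma,d}$. If $\sigma=1$, it contributes at most $Cr^\gamma|\zeta|^3M$, by Lemma \ref{gauss}(b). If $\sigma<1$, then $v(t-r^2\sigma,\cdot)=g$, and it contributes at most $Cr^\gamma N$, by Lemma \ref{gauss}(a). In both cases
\begin{equation}\label{key}
\big|\triangle^3_{\delta_r\zeta}\,v(t,\cdot)(x)\big|\le Cr^\gamma\Big(N+\big(|\zeta|^3+r^{1-\theta}\big)M\Big),\qquad|\zeta|\le1 .
\end{equation}

\noindent\emph{Step 3: absorption.} Let $\eps\in(0,1)$ and $r_0=\eps^{3/(1-\theta)}$. In \eqref{key} take $r\le r_0$ and $\zeta=\delta_\eps z$ with $|z|\le1$, so that $|\zeta|\le\eps$. We obtain
\[
(\eps r)^{-\gamma}\big\|\triangle^3_{\delta_{\eps r}z}\,v(t,\cdot)\big\|_0\le C\big(\eps^{-\gamma}N+\eps^{3-\gamma}M\big).
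\]
Now \eqref{h3} with $a=\eps r_0$ gives
\[
M\le C\big((\eps r_0)^{-\gamma}\|v\|_0+\eps^{-\gamma}N+\eps^{3-\gamma}M\big),
\]
with $C$ independent of $\eps$. Since $\gamma<3$, we can fix $\eps$ with $C\eps^{3-\gamma}\le\frac12$, and \eqref{ap} follows.
\end{proof}

\section{Elliptic and parabolic Schauder estimates}

Hypothesis \ref{hy} is in force in this section, and solutions are understood as in \cite{P}. Put $b(x)=Ax+F(x)$ and $\cA^*\phi=\frac12\Tr(QD^2\phi)-\dv(\phi\,b)$. A \emph{distributional solution} of \eqref{ell} is a function $u\in C_b(\R^n)$ such that
\begin{equation}\label{wE}
\lambda\int u\phi\,dx=\int\big(u\,\cA^*\phi+f\phi\big)\,dx,\qquad\phi\in C_0^\infty(\R^n).
\end{equation}
For bounded continuous $H$, a \emph{space-distributional solution} of \eqref{par} is a bounded continuous function $v$ on $[0,T]\times\R^n$, uniformly continuous in $x$ uniformly with respect to $t$, such that
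\begin{equation}\label{wP}
\int v(t,\cdot)\phi\,dx=\int g\phi\,dx+\int_0^t\!\!\int\big(v\,\cA^*\phi+H\phi\big)\,dx\,ds,\qquad\phi\in C_0^\infty(\R^n),\ t\in[0,T].
\end{equation}
The inner integral is continuous in $s$, so \eqref{wP} is equivalent to the differentiated form used in \cite{P}.

To pass from Theorem \ref{apr} to such solutions we need two standard facts: the maximum principle, and solvability for smooth data. We include their proofs.

\begin{lemma}\label{max}
{\rm(a)} A regular solution of \eqref{par} satisfies $\|v\|_0\le\|g\|_0+T\|H\|_0$.

\noindent{\rm(b)} A space-distributional solution of \eqref{par} with $H=0$ satisfies $\|v\|_0\le\|g\|_0$.
\end{lemma}

\begin{proof}
(a) We may assume that $H$ is bounded. Since $b$ has at most linear growth, $\psi=e^{ct}(1+|x|^2)$ satisfies $\partial_t\psi>\cA\psi$ for large $c$. For $\eta>0$, the function $U=\pm v-\|g\|_0-t\|H\|_0-\eta\psi$ attains its maximum and satisfies $\partial_tU<\cA U$. At a maximum point with $t>0$ we would have $\partial_tU\ge0\ge\cA U$. So the maximum is attained at $t=0$, where $U<0$. Now let $\eta\to0$.

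(b) By \eqref{wP} with $\phi=\rho_m(x-\cdot)$, the function $v_m=v*\rho_m$ is regular and
\begin{equation}\label{com}
(\partial_tv_m-\cA v_m)(t,x)=\int v(t,y)\,\dv_y\big[(b(x)-b(y))\rho_m(x-y)\big]\,dy .
\end{equation}
The divergence has integral zero, so we may replace $v(t,y)$ by $v(t,y)-v(t,x)$. It is supported in $|y-x|\le1/m$ and, since $b$ is Lipschitz, it is bounded by $Cm^n$. By the uniform continuity of $v$ in $x$, \eqref{com} tends to zero uniformly. Apply (a) to $v_m$ and let $m\to\infty$.
\end{proof}

\begin{lemma}\label{smooth}
Suppose that $g$, $H$, $DF$ and all their $x$-derivatives are bounded and continuous. Then \eqref{par} has a regular solution.
\end{lemma}

\begin{proof}
Let $X^x_t=x+\int_0^tb(X^x_s)\,ds+Q^{1/2}W_t$ and
\begin{equation}\label{rep}
v(t,x)=\E\,g(X^x_t)+\int_0^t\E\,H(t-s,X^x_s)\,ds .
\end{equation}
For each path of $W$, the function $X^x_t-Q^{1/2}W_t$ solves an ordinary differential equation whose right-hand side has bounded space derivatives of every positive order. So $X^x_t$ is smooth in $x$. Its derivatives are continuous in $(t,x)$ and, by Gronwall's lemma, bounded on $[0,T]\times\R^n$ by non-random constants. Hence $v$ and all its $x$-derivatives are bounded and continuous. The Markov property, followed by It\^o's formula for $v(t,\cdot)$, gives
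\begin{align*}
v(t+\tau,x)&=\E\,v(t,X^x_\tau)+\int_0^\tau\E\,H(t+\tau-s,X_s^x)\,ds\\
&=v(t,x)+\int_0^\tau\E\big[\cA v(t,X^x_s)+H(t+\tau-s,X^x_s)\big]\,ds .
\end{align*}
Thus the right derivative of $v$ in $t$ is $\cA v+H$. This function is continuous, so $\partial_tv$ exists and equals it.
\end{proof}

We can now state and prove the Schauder estimates. The elliptic one will be deduced from the parabolic one.

\begin{theorem}\label{thE}
Let $\lambda>0$ and $f\in\cC^\theta_d(\R^n)$. Equation \eqref{ell} has exactly one distributional solution $u$. It belongs to $\cC^{2+\theta}_d(\R^n)$, and
\begin{equation}\label{SE}
\|u\|_{2+\theta,d}\le C(1+\lambda^{-1})\,\|f\|_{\theta,d}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thP}
Let $T>0$, $g\in\cC^{2+\theta}_d(\R^n)$ and $H\in\cC^\theta_{T,d}$. Problem \eqref{par} has exactly one space-distributional solution $v$. It belongs to $\cC^{2+\theta}_{T,d}$, the derivatives $D_0v$ and $D_0^2v$ are continuous on $[0,T]\times\R^n$, and
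\begin{equation}\label{SP}
\|v\|_{2+\theta,T,d}\le C\big(\|g\|_{2+\theta,d}+(1+T)\|H\|_{\theta,T,d}\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thP}]
Lemma \ref{max}(b) gives uniqueness. Let $F_m,g_m,H_m$ be the convolutions of $F,g,H$ with $\rho_m$. Then $F_m-F$, $g_m-g$ and $H_m-H$ tend to zero uniformly, and $F_m$ satisfies Hypothesis \ref{hy}(ii) with the same $L$. Lemma \ref{smooth} provides a regular solution $v_m$ of the problem with $F_m,g_m,H_m$. By Theorem \ref{apr} and Lemma \ref{max}(a), $\|v_m\|_{\gamma,T,d}$ is bounded by the right-hand side of \eqref{SP}. In particular $\|D_0v_m\|_0$ is bounded, so
\begin{equation}\label{conv}
\partial_tv_m-\cA v_m=H_m+\lan F_m-F,D_0v_m\ran\longrightarrow H\quad\text{uniformly on }[0,T]\times\R^n .
\end{equation}
Lemma \ref{max}(a), applied to $v_m-v_l$, shows that $(v_m)$ converges uniformly. Its limit $v$ belongs to $\cC^\gamma_{T,d}$ and satisfies \eqref{SP}. Multiplying \eqref{conv} by $\phi$, integrating by parts and letting $m\to\infty$, we get \eqref{wP}. The continuity of $D_0v$ and $D_0^2v$ holds for every element of $\cC^\gamma_{T,d}$, as noted in Section 2.
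\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
If $u$ solves \eqref{ell} with $f=0$, then $e^{\lambda t}u(x)$ solves \eqref{par} with $g=u$ and $H=0$. Lemma \ref{max}(b) gives $e^{\lambda T}\|u\|_0\le\|u\|_0$, so $u=0$. This proves uniqueness.

Next, let $v$ solve \eqref{par} with $g=0$ and $H(t,x)=f(x)$. By Theorem \ref{thP}, $v$ is defined for all $t\ge0$ and $\|v(t,\cdot)\|_{\gamma,d}\le C(1+t)\|f\|_{\theta,d}$. Hence
\[
u(x)=\lambda\int_0^\infty e^{-\lambda t}v(t,x)\,dt
\]
belongs to $\cC^\gamma_d(\R^n)$ and satisfies \eqref{SE}. Multiplying \eqref{wP} by $\lambda^2e^{-\lambda t}$ and integrating over $t>0$ gives \eqref{wE}.
\end{proof}

\section{Schauder estimates with variable coefficients}

We finally show that the same proof applies to
\[
\tilde\cA u=\cB u+\lan Ax,Du\ran,\qquad
\cB u=\tfrac12\Tr\big(Q(x)D_0^2u\big)+\lan F(x),D_0u\ran .
\]

\begin{hypothesis}\label{hy2}
Each matrix $Q(x)=(q_{ij}(x))$ satisfies Hypothesis \ref{hy}(i) with the same $p,\nu_1,\nu_2$, and $\|q_{ij}\|_{\theta,d}\le L$. The field $F:\R^n\to V_0$ satisfies $|F(x)-F(y)|\le L\,d(x,y)^\theta$ whenever $|x-y|\le1$. The matrix $A$ satisfies Hypothesis \ref{hy}(iii).
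\end{hypothesis}

As in \cite[Section 5]{P}, solutions are now sought in $\cC^\gamma_d(\R^n)$ and $\cC^\gamma_{T,d}$, where $\cB$ is defined pointwise. Accordingly, $u\,\cA^*\phi$ in \eqref{wE} is replaced by $\phi\,\cB u-u\dv(\phi\,Ax)$, and likewise in \eqref{wP}. The next theorem contains \cite[Theorems 5.2, 5.3 and Remark 5.4]{P}, where $Q(x)$ is also required to converge as $|x|\to\infty$. For the Cauchy problem with blocks of equal dimension, that requirement was already removed in \cite{CHM}.

\begin{theorem}\label{thV}
Assume Hypothesis \ref{hy2}, and let $\lambda,f,T,g,H$ be as in Theorems \ref{thE} and \ref{thP}. With $\tilde\cA$ in place of $\cA$, problems \eqref{ell} and \eqref{par} have unique solutions $u\in\cC^{2+\theta}_d(\R^n)$ and $v\in\cC^{2+\theta}_{T,d}$. They satisfy \eqref{SE} and \eqref{SP}, and $D_0v$, $D_0^2v$ are continuous on $[0,T]\times\R^n$.
\end{theorem}

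\begin{proof}
Dividing $z$ into at most $1+|z|$ equal steps of length at most one, we see that
\begin{equation}\label{FQ}
|F(x+\delta_rz)-F(x)|\le Cr^\theta(1+|z|),\qquad x,z\in\R^n,\ 0<r\le1 .
\end{equation}
By \eqref{h0}, $Q$ satisfies the same bound. In particular $F$ has at most linear growth, and the proof of Lemma \ref{max}(a) applies to $\tilde\cA$.

\smallskip
\noindent\emph{A priori estimate.} In the proof of Theorem \ref{apr}, take for $Y$ any solution given by Peano's theorem; it is global by linear growth. Equation \eqref{w} holds with $Q(Y_{r^2s})$ in place of $Q$, once we add to $G$ the term $\frac{r^2}2\Tr\big((Q(y)-Q(Y_{r^2s}))D_0^2v\big)$. By \eqref{FQ}, estimate \eqref{G} becomes
\[
|G(s,z)-G(s,0)|\le Cr^\gamma(N+K)(1+|z|),\qquad K=\|D_0v\|_0+\|D_0^2v\|_0 .
\]
In \eqref{ou} replace $Q^{1/2}$ by the deterministic matrix $Q(Y_{r^2\tau})^{1/2}$. The process $Z^z_s$ is still Gaussian and affine in $z$. Lemma \ref{gauss} still holds, because its proof used only $\nu_1E_0\le Q\le\nu_2E_0$. Steps 2 and 3 then give $M\le C(N+K+\|v\|_0)$. We absorb $K$ by \eqref{h4} with a small $r$, and obtain \eqref{ap} for $\tilde\cA$.

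\smallskip
\noindent\emph{Uniqueness.} Let $v\in\cC^\gamma_{T,d}$ be a solution with $H=0$. Then $v_m=v*\rho_m$ is regular, and $\partial_tv_m-\tilde\cA v_m$ is the sum of two terms. The first is the integral in \eqref{com} with $b(x)=Ax$. The second is $(\cB v)*\rho_m-\cB v_m$, which is bounded by
\[
C\|v\|_{\gamma,T,d}\sup_{|x-y|\le1/m}\big(|Q(x)-Q(y)|+|F(x)-F(y)|\big).
\]
Both tend to zero uniformly, so $\|v\|_0\le\|g\|_0$ as in Lemma \ref{max}(b).

\smallskip
\noindent\emph{Existence.} We now mollify $Q$ as well. The coefficients $Q_m$ and $F_m$ satisfy Hypothesis \ref{hy2} with the same constants, and $Q_m^{1/2}$ and $F_m$ have bounded derivatives of every positive order. For a stochastic equation whose coefficients have this property, the solution $X^x_t$ has a version which is smooth in $x$; its $x$-derivatives are continuous in $(t,x)$, and each of their moments is bounded on $[0,T]\times\R^n$ (see \cite[Section 4.6]{Ku}). We apply this to $dX=(AX+F_m(X))\,dt+Q_m^{1/2}(X)\,dW$, in place of the pathwise argument in Lemma \ref{smooth}. The rest of that proof shows that \eqref{rep}, with $g_m$ and $H_m$, defines a regular solution $v_m$ of the mollified problem. The proof of Theorem \ref{thP} then applies, since the additional term $\frac12\Tr((Q_m-Q)D_0^2v_m)$ in \eqref{conv} tends to zero uniformly.

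The elliptic statement follows from the parabolic one exactly as in the proof of Theorem \ref{thE}.
\end{proof}

\end{document}
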